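\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

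\begin{document}
\title[Two-dimensional compressible Euler equations]{Low regularity solutions of two-dimensional compressible Euler equations with initial data in $W^{s,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q31, 76N10, 35L60; Secondary 42B25}
\keywords{compressible Euler equations, low regularity solutions, Strichartz estimate, circular maximal function.}

\begin{abstract}
We prove local existence, uniqueness and continuous dependence for the two-dimensional compressible Euler equations with initial velocity and density in $W^{s,p}\cap H^{\frac32+}$ and specific vorticity in $H^{\frac32+}$, for every $1\le p\le\infty$ and $s>\max\{1+\frac3{2p},\frac32\}$. The known exponent $\frac74$ is the case $p=2$, and for $p\ge3$ it drops to $\frac32$. The solutions satisfy a Strichartz estimate, and for every $p$ the exponent is optimal for such solutions. The proof uses no wave packet parametrix. It combines a weighted energy estimate inside rough sound cones with a bound for the tangencies between these cones.
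\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
This paper concerns rough solutions of the isentropic Euler system in the plane,
\begin{equation}\label{CEE0}
\begin{cases}
\varrho_t+\dv(\varrho\bv)=0,\\
\bv_t+(\bv\cdot\nabla)\bv+\varrho^{-1}\nabla \mathsf p(\varrho)=0,\\
(\bv,\varrho)|_{t=0}=(\bv_0,\varrho_0).
\end{cases}
\end{equation}
The pressure $\mathsf p$ is smooth on $(0,\infty)$ with $\mathsf p'>0$, and the density $\varrho$ tends to $1$ at infinity. Zhang \cite{Z1} proved that \eqref{CEE0} is locally well-posed when the velocity and the logarithmic density are in $H^s$, $s>\frac74$, and the specific vorticity is in $H^2$. In the scale $H^s$ the number $\frac74$ cannot be lowered. We determine what replaces it when the derivatives of the data are measured in $L^p$.

\subsection{Background}
The energy method solves \eqref{CEE0} in $H^s$ for $s>2$, see \cite{M}. An irrotational flow obeys a quasilinear wave equation. For such equations Bahouri--Chemin \cite{BC}, Tataru \cite{T} and Klainerman--Rodnianski \cite{KR} lowered the classical exponent by means of Strichartz estimates. Smith--Tataru \cite{ST} reached $s>\frac74$ in two dimensions and $s>2$ in three, using a wave packet parametrix, and Wang \cite{W1} gave a vector field proof in three dimensions. These exponents are sharp, by Lindblad \cite{L}, Ohlmann \cite{O} and, for \eqref{CEE0} itself, An--Chen--Yin \cite{ACY}.

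For flows with vorticity, the wave-transport formulation of Luk--Speck \cite{LS} led to the three-dimensional results of Disconzi--Luo--Mazzone--Speck \cite{DLMS}, Wang \cite{W2} and Andersson--Zhang \cite{AZ}, and to \cite{Z1}. More recently Zhang \cite{Z2} obtained existence and uniqueness in the plane when the specific vorticity is in $H^{\frac32}$ with gradient in $L^8$. The velocity and density there are still in $H^{\frac74+}$.

The theory for data in $L^p$ is mostly linear. The $L^p$ norm is not propagated by the wave equation if $p\ne2$, see \cite{Br}. For linear equations with rough coefficients we refer to Hassell--Rozendaal \cite{HR} and Rozendaal--Schippa \cite{RS}. Closest to our purpose is Wolff's $L^3$ bound for the circular maximal function \cite{Wo}, which Pramanik--Yang--Zahl \cite{PYZ} extended to families of $C^2$ curves by using a theorem of Marcus--Tardos \cite{MT}.

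\subsection{Motivation}
The wave responsible for the exponent $\frac74$ has frequency $\lambda$ and amplitude $\lambda^{-1}$, and it occupies a rectangle of size $\lambda^{-1}\times\lambda^{-\frac12}$. Its $W^{s,p}$ norm is $\lambda^{s-1-\frac3{2p}}$, so it is less dangerous when $p$ is larger. A second obstruction is a converging circular wave, which gains the factor $\lambda^{\frac12}$ at its focus and so requires $s\ge\frac32$ for every $p$. The two conditions meet at Wolff's exponent $p=3$. We show that they are the only obstructions to the Strichartz estimate for \eqref{CEE0}. The difficulty is that the solution does not stay in $W^{s,p}$, while the Sobolev regularity that it keeps is a quarter of a derivative below the range of \cite{ST}.

\subsection{Statement of the result}
\subsubsection{Some definitions}
The logarithmic density, the sound speed, the specific vorticity and the material derivative are
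\[
\rho=\log\varrho,\qquad c=\sqrt{\mathsf p'(\varrho)},\qquad \varpi=\mathrm e^{-\rho}\curl\bv,\qquad \bT=\partial_t+\bv\cdot\nabla .
\]
Then \eqref{CEE0} becomes
\begin{equation}\label{CEE}
\bT\rho=-\dv\bv,\qquad \bT\bv=-c^2\nabla\rho,\qquad (\bv,\rho)|_{t=0}=(\bv_0,\rho_0),
\end{equation}
and $\bT\varpi=0$. We measure the data in the Besov space $B^s_{p,\infty}$, which contains $W^{s,p}$ and, for $p=\infty$, the H\"older space $C^s$. Put $\partial=(\partial_t,\nabla)$ and
\[
s_p=\max\Big\{1+\frac3{2p},\ \frac32\Big\}.
\]

\subsubsection{Statement of results}
\begin{theorem}\label{main}
Let $1\le p\le\infty$, $s>s_p$, and $s_0,\sigma\in(\frac32,2]$. For every $M_0$ there are positive constants $T_*,M_1,\delta$ such that the following holds whenever
\begin{equation}\label{data}
\|\bv_0,\rho_0\|_{B^s_{p,\infty}}+\|\bv_0,\rho_0\|_{H^{s_0}}+\|\varpi_0\|_{H^\sigma}\le M_0 .
\end{equation}

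$(1)$ The problem \eqref{CEE} has a solution on $[-T_*,T_*]$ with
\[
(\bv,\rho)\in C_tH^{s_0}\cap C^1_tH^{s_0-1},\qquad \varpi\in C_tH^\sigma\cap C^1_tH^{\sigma-1},
\]
and its norms in these spaces are at most $M_1$. It is the only solution in $C_tH^{s_0}$ with $(\nabla\bv,\nabla\rho)\in L^1_tL^\infty_x$.

$(2)$ The Strichartz estimate $\|\partial\bv,\partial\rho\|_{L^2_tC^\delta_x}\le M_1$ holds. If $s_0>\frac74$, it holds in $L^4_tC^\delta_x$.

$(3)$ On the set \eqref{data}, the map $(\bv_0,\rho_0,\varpi_0)\mapsto(\bv,\rho,\varpi)$ is continuous from $H^{s_0}\times H^{s_0}\times H^\sigma$ to $C_t(H^{s_0}\times H^{s_0}\times H^\sigma)$.
\end{theorem}

The $H^{s_0}$ bound in \eqref{data} follows from the $B^s_{p,\infty}$ bound, for some $s_0>\frac32$, if $p\le2$ or if the data have compact support. The next theorem therefore shows that $s_p$ cannot be lowered.

\begin{theorem}\label{sharp}
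Suppose that $\frac{d}{d\varrho}(\varrho c)\ne0$ at $\varrho=1$, as is the case for $\mathsf p=\varrho^\gamma$, $\gamma\geq1$. Let $1\le p\le\infty$, $0\le s<s_p$, $q>1$ and $T,M>0$. There are smooth irrotational data, supported in the unit disc and arbitrarily small in $B^s_{p,\infty}$, whose smooth solution either blows up in $[0,T]$ or satisfies $\|\nabla\bv,\nabla\rho\|_{L^q([0,T];L^\infty)}>M$. If $s<1+\frac3{2p}$, the data can be chosen so that it blows up.
\end{theorem}

\begin{remark}
The case $p=2$, $s_0=s$, $\sigma=2$ is the well-posedness statement of \cite{Z1}. For every $p\neq2$ the range of $s$ is strictly larger than the one obtained from $H^{\frac74+}$ by embedding, which is $s>\frac34+\frac2p$ for $p<2$ and, with compact support, $s>\frac74$ for $p>2$. For instance, Theorem \ref{main} applies to compactly supported data in $C^{1,\alpha}$, $\alpha>\frac12$, with $\varpi_0\in H^{\frac32+}$.
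\end{remark}

\begin{remark}
We do not treat $s=s_p$, or the endpoint $\sigma=\frac32$, which \cite{Z2} reaches for $p=2$ under the extra $L^8$ condition. Nor do we study the general linear wave equations considered in \cite{Z1,Z2}. For $p>3$ and $1+\frac3{2p}\le s<\frac32$, Theorem \ref{sharp} excludes the Strichartz estimate, but not the existence of solutions of a weaker kind.
\end{remark}

\subsection{A sketch of the proof}
The main task is to bound the solution pointwise by its data. We do this by duality, testing it against waves that start near the vertex of a sound cone and end on the initial slice. There are three ingredients.

The first is the geometry of the cones. The curvature decomposition of \cite{KR} controls them using only the Strichartz norm and the integral of $|\nabla\varpi|$ along rays. Since rays are transversal to particle paths, this integral is a trace of $\nabla\varpi_0$ on a curve.

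The second is an energy estimate for the test waves. We use a version of Morawetz's scaling multiplier, with a ghost weight as in Alinhac \cite{A}. The normal to the cones is too rough in the transversal direction to be used in a multiplier. We remove from it the frequencies in a conical region, and show that the resulting field is still nearly geodesic (Lemma \ref{tilde}). Restricting the estimate to domains of dependence shows that the energy stays evenly distributed along the front.

The third is a count of how often the fronts issued from different points are tangent. Here we follow the idea of \cite{PYZ} of turning tangencies into lenses. Their theorem does not apply directly, because we do not have Lipschitz dependence of the fronts on the vertex in $C^2$. We use the causal structure instead.

\subsection{Notations}
The frequencies $\lambda,\mu,\nu$ range over $1,2,4,\dots$. We write $f_\lambda=P_\lambda f$ for the radial Littlewood--Paley pieces, where $P_1$ contains all low frequencies. The multiplier $\tilde P_\lambda$ is radial, supported in $|\xi|\approx\lambda$, and equal to $1$ for $\frac\lambda4\le|\xi|\le4\lambda$. For a fixed integer $N\geq3$ let $\Phi_\lambda(x)=\lambda^2(1+\lambda|x|)^{-N-2}$. We put $n(\alpha)=(\cos\alpha,\sin\alpha)$, $e(\alpha)=(-\sin\alpha,\cos\alpha)$, $\partial_n=n\cdot\nabla$ and $\partial_e=e\cdot\nabla$. Implicit constants may depend on the exponents, on $N$, on $\mathsf p$ and on $M_0$. In Sections \ref{geo}--\ref{end} they are independent of the small parameter $\epsilon$ unless we say otherwise.

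\subsection{Outline of the paper}
Section \ref{en} contains the energy and stability estimates. Sections \ref{red1} and \ref{red2} reduce Theorem \ref{main} to a dyadic estimate for smooth solutions, Proposition \ref{unit}. The three ingredients occupy Sections \ref{geo}, \ref{wei} and \ref{max}, and they are combined in Section \ref{end}. Theorem \ref{sharp} is proved in Section \ref{ill}.

\section{Basic energy estimates and stability theorem}\label{en}
\subsection{The hyperbolic system}
Let $h=\int_0^\rho c$, $\bU=(h,\bv)$ and $\mathsf D(f_0,\bff)=(\dv\bff,\nabla f_0)$. Then \eqref{CEE} is the symmetric system
\begin{equation}\label{sym}
\mathcal P\bU=0,\qquad \mathcal P=\bT+c\,\mathsf D .
\end{equation}
Passing from $\rho$ to $h$ preserves all the spaces in Theorem \ref{main}. For a small $\delta>0$ set
\[
b(t)=\|\nabla\bU(t)\|_{C^\delta}.
\]
Throughout this section the solutions are smooth on $[-T,T]\subset[-1,1]$, satisfy \eqref{data}, and have $\|b\|_{L^2}\le1$. Such solutions are bounded in terms of $M_0$. We may therefore change $\mathsf p$ so that $c$ is constant for large $|\rho|$, and regard $c$ as a function of $h\in\R$.

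For $f=(f_0,\bff)$ and a scalar $w$, define
\[
\square=\bT^2-c^2\Delta,\qquad I_t(f,w)=\int_{\R^2}(f_0\,\bT w-c\,\bff\cdot\nabla w)(t,x)\,dx .
\]
Apply $\bT$ to the integrand and integrate by parts in $x$. The two terms $c\,\bff\cdot\nabla\bT w$ cancel, and we get
\begin{equation}\label{dual}
\frac d{dt}I_t(f,w)=\int f_0\,\square w\,dx+O\Big(\int(|\mathcal Pf|+b|f|)\,|\partial w|\,dx\Big).
\end{equation}

\subsection{A commutator estimate}
Let $V_1=|\nabla\bU_1|$ and $V_\nu=|h_\nu|+\nu^{-1}|\dv\bv_\nu|+\nu^{-1}|\curl\bv_\nu|$ for $\nu\ge2$. Then $|\nabla^k\bU_\nu|\lesssim\nu^k\Phi_\nu*V_\nu$, where $k\geq1$ if $\nu=1$. Writing $\mu\wedge\nu=\min(\mu,\nu)$, put
\[
\mathcal V_\mu=\sum_{\nu\ge1}\Big(\frac{\mu\wedge\nu}{\mu}\Big)^N\Phi_{\mu\wedge\nu}*V_\nu .
\]
\begin{lemma}\label{comm}
Let $\mu\ge16$, and let $Q$ be $P_\mu$ or $\mu^{-1}\mathsf DP_\mu$. Then $|Q\bU|\lesssim\mathcal V_\mu$ and $|\mathcal PQ\bU|\lesssim b\,\mathcal V_\mu$ pointwise. The constants depend on $\bU$ only through $\|\bU\|_{L^\infty}$.
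\end{lemma}
\begin{proof}
The first bound is clear. Since $Q$ commutes with $\mathsf D$, the function $\mathcal PQ\bU$ is a sum of terms $[a,Q]\nabla\bU$ with $a=a(\bU)$ smooth. An integration by parts in the kernel gives $|[a,Q]\nabla\bU_{>\mu/8}|\lesssim b\,\Phi_\mu*|\bU_{>\mu/8}|$. The remaining part is $-Q(\tilde P_\mu a\,\nabla\bU_{\le\mu/8})$, which is $O(b\,\Phi_\mu*|\tilde P_\mu a|)$. By Meyer's telescoping argument (see \cite{BCD}),
\[
a(\bU)=a(\bU_1)+\sum_{\nu\ge2}m_\nu\bU_\nu,\qquad m_\nu=\int_0^1a'(\bU_{<\nu}+\tau\bU_\nu)\,d\tau,\qquad |\nabla^km_\nu|\lesssim\nu^k .
\]
Use $|\tilde P_\mu g|\lesssim\Phi_\mu*|g|$ for the terms with $\nu\ge\mu$, and $|\tilde P_\mu g|\lesssim\mu^{-N}\Phi_\mu*|\nabla^Ng|$ for the others. Since $\Phi_\mu*\Phi_\nu\lesssim\Phi_{\mu\wedge\nu}$, the lemma follows.
\end{proof}

\subsection{Energy estimates}
\begin{theorem}\label{energy}
We have $\|\bU\|_{L^\infty_tH^{s_0}}+\|\varpi\|_{L^\infty_tH^\sigma}\lesssim1$. The solution operator of $\bT f=0$ is bounded on $H^a$ for $0\le a\le2$.
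\end{theorem}
\begin{proof}
By Lemma \ref{comm}, $\frac d{dt}\|\bU_\mu\|_{L^2}\lesssim b\sum_\nu\min(1,\nu/\mu)^3\|\bU_\nu\|_{L^2}$ for $\mu\geq16$, and the $L^2$ estimate controls the lower frequencies. Schur's test and Gronwall's inequality give
\begin{equation}\label{env}
\sup_t\sum_\mu\beta_\mu^2\mu^{2s_0}\|\bU_\mu(t)\|_{L^2}^2\lesssim\sum_\mu\beta_\mu^2\mu^{2s_0}\|\bU_\mu(0)\|_{L^2}^2
\end{equation}
for every sequence with $1\le\beta_{2\mu}/\beta_\mu\le\sqrt2$. In particular $\bU$ is bounded in $H^{s_0}\subset W^{1,4}$.

The equation $\bT f=0$ propagates the $H^1$ and $W^{1,4}$ norms. Taking $f=\varpi$, we find $\|\nabla\curl\bv\|_{L^4}\lesssim1$. For general $f$ we use the quantity $Z=\Delta f-\nabla\rho\cdot\nabla f$ of \cite{Z1}. Since $\Delta\bv=\nabla\dv\bv+\nabla^\perp\curl\bv$, we have, schematically,
\begin{equation}\label{Z}
\bT Z=-\nabla^\perp\curl\bv\cdot\nabla f+\nabla\bv\,\nabla^2f+\nabla\bv\,\nabla\rho\,\nabla f .
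\end{equation}
Moreover $\|\nabla^2f\|_{L^2}\lesssim\|Z\|_{L^2}+\|\nabla f\|_{L^4}$. Gronwall's inequality gives the bound on $H^2$, and interpolation gives it on $H^a$.
\end{proof}

\begin{theorem}[Stability]\label{stab}
Let $\bU^n$ be solutions as above on a common interval. If $(\bU^n,\varpi^n)(0)$ converges in $H^{s_0}\times H^\sigma$, then $(\bU^n,\varpi^n)$ converges in $C_t(H^{s_0}\times H^\sigma)$.
\end{theorem}
\begin{proof}
The $L^2$ estimate for the difference of two solutions of \eqref{sym} reads
\begin{equation}\label{L2}
\|\bU-\bU'\|_{L^\infty_tL^2}\le\|(\bU-\bU')(0)\|_{L^2}\exp\big(C\|\nabla\bU,\nabla\bU'\|_{L^1_tL^\infty}\big).
\end{equation}
The data form a precompact set in $H^{s_0}$. As in the frequency envelope method of Tao \cite{Tao}, we can therefore choose $\beta_\mu\to\infty$ so that the right side of \eqref{env} is bounded in $n$. Hence $\bU^n$ converges in $C_tH^{s_0}$. By interpolation, $\nabla\bU^n$ converges in $L^2_tL^\infty$.

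Let $S_n$ be the solution operators of the transport equations. For $f\in H^2$ the functions $S_nf$ are bounded in $L^\infty_tH^2$ and converge in $C_tL^2$. By interpolation and density, $S_n$ converges strongly on $H^a$ for $0\le a<2$, uniformly in time. This settles the case $\sigma<2$. If $\sigma=2$, it shows that $\nabla\varpi^n$ converges in $C_tL^4$. Then \eqref{Z}, with $f=\varpi^n$, has the form $\bT Z^n=\nabla\bv^n\,\nabla^2\Delta^{-1}Z^n+F^n$, where $F^n$ converges in $L^1_tL^2$. Duhamel's formula and Gronwall's inequality show that $Z^n$ converges in $C_tL^2$.
\end{proof}

\section{Reduction to the case of smooth initial data}\label{red1}
If $p>3$, H\"older's inequality and \eqref{data} bound the data in $B^{\min(s,s_0)}_{3,\infty}$. So we may assume $1\le p\le3$, and then $s_p=1+\frac3{2p}$. If $s_0>\frac74$, we replace $(p,s)$ by $(2,s_0)$ and set $q=4$. Otherwise we set $q=2$. Decreasing $s$, we fix $0<\delta<\frac1{100}$ such that
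\begin{equation}\label{par}
s=s_p+3\delta,\qquad s_1:=2-\tfrac1q+3\delta\le s_0,\qquad \tfrac32+3\delta\le\sigma .
\end{equation}

\begin{proposition}\label{smooth}
There is $T_*\in(0,\frac12]$ such that, for all $H^\infty$ data satisfying \eqref{data}, the smooth solution exists on $[-T_*,T_*]$ and $\|b\|_{L^q(-T_*,T_*)}\le1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} by Proposition \ref{smooth}]
For dyadic $n$ put
\[
\rho^n=P_{\le n}\rho_0,\qquad g^n=\mathrm e^{\rho^n}P_{\le n}\varpi_0-P_{\le n}(\mathrm e^{\rho_0}\varpi_0),\qquad \bv^n=P_{\le n}\bv_0+\nabla^\perp\Delta^{-1}P_{>1}g^n .
\]
The specific vorticity of these data is $\varpi^n=P_{\le n}\varpi_0-\mathrm e^{-\rho^n}P_1g^n$. Let $m=\min(s_0,\sigma)$. Then $g^n\to0$ in $H^m$ and $\|g^n\|_{L^2}\lesssim n^{-\frac32}$, so that $\|\mathrm e^{-\rho^n}P_1g^n\|_{H^2}\lesssim n^{-1}$. Thus the data converge in $H^{s_0}\times H^{s_0}\times H^\sigma$.

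In the definition of $g^n$ we may subtract $1$ from both exponentials. A product of two $H^m$ functions lies in $B^m_{1,\infty}\cap H^m$, and this space is contained in $B^{s-1}_{p,\infty}$. Hence \eqref{data} holds uniformly in $n$ with a larger $M_0$.

Proposition \ref{smooth} and Theorems \ref{energy} and \ref{stab} now give the solution and its bounds, the time derivatives being read off from the equations. Uniqueness follows from \eqref{L2}. For (3), approximate each term of a convergent sequence of data in this way, and apply Theorem \ref{stab} to a diagonal sequence.
\end{proof}

\section{A bootstrap argument}\label{red2}
\begin{proposition}\label{unit}
There is $\epsilon>0$ with the following property. Let $\bU$ be an $H^\infty$ solution on $[-1,1]$ with $|\bU|\lesssim1$ and
\begin{equation}\label{H1}
\|b\|_{L^2}+\|\nabla\varpi(0)\|_{H^{\frac12+2\delta}}\le\epsilon .
\end{equation}
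Suppose that, for some $\cD\le1$ and all $\mu\ge2$,
\begin{equation}\label{H2}
\|\nabla\bU_1\|_{L^\infty_{t,x}}+\mu^{s_1}\|\bU_\mu\|_{L^\infty_tL^2}+\mu^{\frac32}\|\curl\bv_\mu\|_{L^\infty_tL^2}+\mu^s\|\bU_\mu(0)\|_{L^p}\le\cD .
\end{equation}
Then $\|\bU_\lambda\|_{L^q([-1,-\frac12];L^\infty)}\le C_\epsilon\cD\lambda^{-1-2\delta}$ for all $\lambda\ge2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{smooth} by Proposition \ref{unit}]
Suppose that the solution exists on $[-T,T]$ and that $\|b\|_{L^q(-T,T)}\le1$. For $\tau\le T$ consider the solution $\bU(\tau t,\tau x)$. For it, the left side of \eqref{H1} is $O(\tau^{\frac12})$. By Theorem \ref{energy} and Bernstein's inequality, the four terms in \eqref{H2} are $O(\tau^{s_1-1})$, $O(\tau^{s_1-1})$, $O(\tau^{\frac32})$ and $O(\tau^{s-\frac2p})$. Since $q\le2p$, we have $s-\frac2p\ge s_1-1$. So Proposition \ref{unit} applies with $\cD=C\tau^{s_1-1}$ when $T$ is small. Summing in $\lambda$ and scaling back, we get
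\[
\|b\|_{L^q(-\tau,-\tau/2)}\lesssim\tau^{\frac1q-1-\delta}\tau^{s_1-1}=\tau^{2\delta}.
\]
Sum over $\tau=2^{-k}T$ and use time reversal. This gives $\|b\|_{L^q(-T,T)}\le CT^{2\delta}\le\frac12$ for $T\le T_*$. A smooth solution continues as long as $b\in L^1$, see \cite{M}. The proposition follows by continuity in $T$.
\end{proof}

In Sections \ref{geo}--\ref{end} we assume the hypotheses of Proposition \ref{unit}, and we fix a time $t_0\in[\frac12,1]$ with $b(t_0)\le2\epsilon$.

\section{Regularity of the characteristic hypersurfaces}\label{geo}
To \emph{normalize} at an event $O=(t_O,x_O)$ is to make the change
\[
x\mapsto\frac{x-x_O-(t-t_O)\bv(O)}{c(O)},\qquad (h,\bv,c)\mapsto\frac{(h,\bv-\bv(O),c)}{c(O)} .
\]
This preserves angles and the operators $\bT$, $c\nabla$ and $\mathcal P$, and it changes lengths by a bounded factor. Since $|\partial\bU|\lesssim b$ and $b(t_0)\le2\epsilon$, after normalizing we have $|\bv|+|c-1|\lesssim\epsilon$ on any fixed bounded set.

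\subsection{Rays and Jacobi fields}
A \emph{ray} is a solution of
\begin{equation}\label{ray}
\dot x=\bv+cn,\qquad \dot\alpha=-\partial_ec-n\cdot\partial_e\bv,\qquad n=n(\alpha),\quad e=e(\alpha).
\end{equation}
Along a ray $\alpha$ varies by $O(\epsilon)$. We write $L=\bT+c\,\partial_n$ and
\[
\Gamma=c^{-1}\big(e\cdot\partial_e\bv-(1+c'(h))(\partial_nh+\dv\bv)\big).
\]
The next lemma is the curvature decomposition of \cite{KR} in the form that we need.

\begin{lemma}\label{jac}
For a family of rays with parameter $\varsigma$, write $\partial_\varsigma x=je+zn$. Then $\dot z=(\partial_nc+n\cdot\partial_n\bv)z$. If $z=0$ and $\beta=\partial_\varsigma\alpha+\Gamma j$, then
\begin{equation}\label{J}
\dot j=c\beta+\Gamma_1j,\qquad \dot\beta=\Gamma_2\beta+Kj .
\end{equation}
Here $\Gamma_1,\Gamma_2$ are linear in $\nabla\bU$, with coefficients smooth in $(\bU,\alpha)$, and $\int|K|\,dt\lesssim\epsilon$ along every ray. If two rays stay within distance $d\le1$ in the variables $(x,\alpha)$, then the corresponding functions satisfy $\int|K-K'|\,dt\lesssim\epsilon d^\delta$.
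\end{lemma}
\begin{proof}
The equations for $z$ and $j$ follow by differentiating \eqref{ray}. The only second derivatives of $\bU$ in $\partial_\varsigma\dot\alpha$ are $-j(c'\partial^2_{ee}h+n\cdot\partial^2_{ee}\bv)$. Modulo terms quadratic in $\nabla\bU$, \eqref{sym} gives
\[
L(\partial_nh+\dv\bv)=-c\,\partial^2_{ee}h,\qquad L(e\cdot\partial_e\bv)=c\,(-\partial^2_{ee}h+n\cdot\partial_{ee}^2\bv+\partial_e\curl\bv).
\]
Hence $c'\partial^2_{ee}h+n\cdot\partial^2_{ee}\bv=L\Gamma-\partial_e\curl\bv$ modulo such terms. This proves \eqref{J}, with $K$ equal to $\mathrm e^\rho\partial_e\varpi$ plus a quadratic form in $\nabla\bU$. The quadratic form obeys both bounds by \eqref{H1}.

Let $\Xi(t,\cdot)$ be the inverse of the particle flow. Then $\varpi=\varpi(0)\circ\Xi$ and $\|\nabla\Xi-\mathrm{Id}\|_{C^\delta}\lesssim\epsilon$. The curve $\zeta(t)=\Xi(t,x(t))$ has velocity $c\,\partial_n\Xi$, so $|\zeta(t)-\zeta(t')|\gtrsim|t-t'|$. Therefore
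\[
\int(\Phi_\mu*|g|)(\zeta(t))\,dt\lesssim\mu^{\frac12}\|g\|_{L^2}.
\]
Let $g=\nabla\varpi(0)$. Since $|g_\mu|+\mu^{-1}|\nabla g_\mu|\lesssim\Phi_\mu*|g_\mu|$, we obtain
\[
\int|g_\mu(\zeta)|\,dt\lesssim\epsilon\mu^{-2\delta},\qquad \int|g_\mu(\zeta)-g_\mu(\zeta')|\,dt\lesssim\epsilon\mu^{-2\delta}\min(1,\mu d).
\]
Summation in $\mu$ completes the proof.
\end{proof}

\subsection{The sound cones}\label{cones}
In this subsection we normalize at an event $O$ and measure time from $O$. Put
\[
\fa(t)=\epsilon t+\int_0^tb,\qquad \fb(t)=b(t)+\fa(t)/t .
\]
Then $\fa\lesssim\epsilon$ and $\fa\le t\fb$, and Hardy's inequality gives $\|\fb\|_{L^2}\lesssim\epsilon$. For $0\le u<t$ consider the rays issued from the point $(u,0)$ of the time axis, and put
\[
\ell=t-u,\qquad \vartheta=(u/t)^{\frac12}.
\]

\begin{lemma}\label{cone}
At time $t$ these rays form a polar graph $x=R(t,y,u)\,n(y)$. The variables $(t,y,u)$ are coordinates on the future of $O$ minus the axis. With $\sm=\bT u$ and $k=\tan(\alpha-y)$, we have $c\nabla u=-\sm n$, $k=-\partial_y\log R$, and
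\begin{gather}
|\bv|+|c-1|+|\sm-1|+|k|+|R/\ell-1|+\|\ell\,\partial_u\log R+1\|_{C^\delta_y}\lesssim\fa,\label{c1}\\
|\ell\,\partial_e\alpha-1|+\|\partial_yk\|_{C^\delta_y}\lesssim t\fb.\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
Parametrize the rays by their initial angle $\alpha_0$. At time $u$ we have $z=j=0$ and $\beta=1$. Lemma \ref{jac} and Gronwall's inequality give $j\approx\ell$, so $x$ is Lipschitz in $\alpha_0$. Now subtract the equations for two values of $\alpha_0$ and apply Gronwall's inequality again. We find successively that
\[
\alpha-\alpha_0,\quad \bv,\quad c-1,\quad x/\ell-n(\alpha_0),\quad \beta-1,\quad j/\ell-1
\]
are $O(\fa)$ in $C^\delta_{\alpha_0}$. The same holds for $z+1$, where $z=n\cdot\partial_ux$, because $z=-c-n\cdot\bv$ at time $u$. The tangent vector $je$ is nearly orthogonal to $x$, so the polar angle $y$ is an increasing bi-Lipschitz function of $\alpha_0$. All the claims now follow from the identities
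\[
\partial_uR=\frac z{\cos(\alpha-y)},\qquad \sm=-\frac cz,\qquad \partial_e\alpha=\frac\beta j-\Gamma,\qquad \partial_y=\frac R{\cos(\alpha-y)}\,\partial_e .\qedhere
\]
\end{proof}

\subsection{The support function}
We return to the original coordinates. The \emph{label} of a ray is the angle $\omega=\alpha(t_0)$. Let $P=(t,x)$ with $t\le0$. For the rays through $P$ we have $\partial_{\alpha_0}\omega=(\beta-\Gamma j)(t_0)=1+O(\epsilon)$. So there is exactly one ray $\gamma_{P,\omega}$ through $P$ with label $\omega$, and its angle at $P$ satisfies
\begin{equation}\label{ang}
\alpha_P(\omega)=\omega+O(\epsilon),\qquad \partial_\omega\alpha_P=1+O(\epsilon).
\end{equation}
Define $r_P(\omega)=n(\omega)\cdot\gamma_{P,\omega}(t_0)$ and $r_P'=\partial_\omega r_P$. Normalizing multiplies the differences $r_P-r_{P'}$ by a constant comparable to $1$.

\begin{lemma}\label{supp}
$(\mathrm a)$ For fixed $\omega$, the gradient $\nabla r$ has direction $n(\alpha_P(\omega))$ and length $1+O(\epsilon)$, and $\bT r=-c|\nabla r|$.

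$(\mathrm b)$ If $P'$ lies on $\gamma_{P,\omega_0}$ at time $t+d$, $d\geq0$, then $r_P(\omega)-r_{P'}(\omega)\approx d\,|\omega-\omega_0|^2$ for all $\omega$.

$(\mathrm c)$ The rays with label $\omega$ are the sets on which $r(\omega)$ and $r'(\omega)$ are constant. At a fixed time, $r'(\omega)$ is a bi-Lipschitz parameter on each level curve of $r(\omega)$, and on this curve $\partial_e\alpha=-\Gamma+O(\epsilon)$.

$(\mathrm d)$ If $|P-P'|\lesssim1$, then $|r_P''-r_{P'}''|\lesssim1$ and $|r'_P-r'_{P'}|\lesssim|P-P'|^{\frac12}$.

$(\mathrm e)$ In the coordinates of Lemma \ref{cone}, let $y_\omega(t)$ be the polar angle of $\gamma_{O,\omega}(t)$. Then
\[
r_O(\omega)-r_{(t,y,u)}(\omega)\approx u+t\,|y-y_\omega(t)|^2 .
\]
\end{lemma}
\begin{proof}
Vary $P$ and keep $\omega$ fixed. Then $dr=z(t_0)=(1+O(\epsilon))z(t)$, where $z(t)=n\cdot(dx-(\bv+cn)dt)$. This is (a). Consequently the derivative of $r(\omega)$ along $\gamma_{P,\omega_0}$ is $-c|\nabla r|\,(1-\cos(\alpha(\omega)-\alpha(\omega_0)))$, and \eqref{ang} gives (b).

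The vector $\partial_\omega\gamma_{P,\omega}(t_0)$ is a bounded multiple of $e(\omega)$. Hence $r_P'=e(\omega)\cdot\gamma_{P,\omega}(t_0)$ and $r_P+r_P''=O(1)$. This proves the first claims in (c) and (d). The second claim in (d) follows from (a) and Landau's inequality $\|f'\|_\infty^2\lesssim\|f\|_\infty\|f''\|_\infty$. For the rest of (c), vary $r'$ with $r$ and $\omega$ fixed. Then $z=0$, $j(t_0)=1$ and $\beta(t_0)=O(\epsilon)$. By \eqref{J}, $j=1+O(\epsilon)$ and $\beta=O(\epsilon)$ at all times.

For $u=0$, (e) follows from (b). Moving radially from $(t,y,0)$ to $(t,y,u)$ changes $r$ by $O(u)$. Finally, the left side of (e) is $\gtrsim u$, by (a) along the axis and (b) along the ray from $(u,0)$. These three facts imply (e).
\end{proof}

\section{A weighted energy estimate inside a sound cone}\label{wei}
We keep the notation of Section \ref{cones}. The vertex $O$ has original time $t_O\in[-1,-\frac12]$, so the initial slice is now $t=t_*:=-t_O$. We work in $0<t\le t_*$.

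\subsection{A modified null frame}
\begin{lemma}\label{tilde}
There is an angle function $\tilde\alpha$ on $\{0<u<t\}$ with the following properties. Let $\tilde n=n(\tilde\alpha)$, $\tilde e=e(\tilde\alpha)$, $\tilde L=\bT+c\,\partial_{\tilde n}$, and
\[
\psi=\alpha-\tilde\alpha,\qquad \Theta=\tilde L\tilde\alpha+\partial_{\tilde e}c+\tilde n\cdot\partial_{\tilde e}\bv .
\]
Then
\begin{equation}\label{t0}
|\psi|\lesssim\fa\vartheta,\qquad |\ell\,\partial_{\tilde e}\tilde\alpha-1|+\ell\vartheta|\partial_{\tilde n}\tilde\alpha|\lesssim t\fb,\qquad \ell|\Theta|\lesssim\vartheta\,(t\fb+t^2\fb^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(-\frac14,\frac14)$ be even, with integral $1$. For $u\le t/2$ and $0<\kappa\le1$, write $y'=y+\kappa\vartheta z_1$ and $u'=u(1+\kappa z_2)$, and define
\[
\cA_\kappa f(t,y,u)=\iint\varphi(z_1)\,\partial_{z_2}\big(z_2\varphi(z_2)\big)f(t,y',u')\,dz,\qquad \cA=\int_0^1\cA_\kappa\frac{d\kappa}\kappa .
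\]
Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. We set
\[
\tilde k=\chi(u/t)(k-\cA k),\qquad \tilde\alpha=y+\arctan\tilde k .
\]
For $u\ge t/2$ we have $\tilde\alpha=y$, and \eqref{t0} follows from \eqref{c1}. From now on $u\le t/2$.

\textbf{Step 1: the size of $\cA k$.} Integrating by parts in $z_1$ and in $z_2$, and using $\int\varphi'=0$, we get
\begin{equation}\label{t1}
|\cA_\kappa\partial_yf|\lesssim t\vartheta\kappa^\delta\sup_{u'}\|\partial_uf\|_{C^\delta_y}.
\end{equation}
With $f=\log(R/\ell)$ and \eqref{c1}, this gives $|\cA k|\lesssim\fa\vartheta$.

Apply Landau's inequality in $y$ to the difference of $\log(R/\ell)$ at two values of $u$. By \eqref{c1} and \eqref{c2}, $|k(t,y,u)-k(t,y,u')|\lesssim t\fb\,(|u-u'|/t)^{\frac12}$. Hence, on the support of the kernel of $\cA_\kappa$,
\begin{equation}\label{t2}
\osc k+\osc\bU\lesssim t\fb\vartheta\kappa^{\frac12},\qquad \osc y+\osc\log R\lesssim\vartheta\kappa .
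\end{equation}

\textbf{Step 2: the spatial derivatives.} For a function $g$ of $u$ alone, $\cA_\kappa g=-\kappa\partial_\kappa\int\varphi(z_2)g(u')\,dz_2$. Therefore
\begin{gather*}
k-\cA k=\int\varphi(z)\,k(t,y,u(1+z))\,dz-\int_0^1\!\!\int\partial_{z_2}\big(z_2\varphi(z_2)\big)\,G_\kappa(u',\vartheta)\,dz_2\frac{d\kappa}\kappa,\\
G_\kappa(u',\vartheta)=\int\varphi(z_1)\big(k(t,y',u')-k(t,y,u')\big)\,dz_1 .
\end{gather*}
By \eqref{c2} and the evenness of $\varphi$,
\[
|\partial_yG_\kappa|\lesssim t\fb\kappa^\delta,\qquad |G_\kappa|+\vartheta|\partial_\vartheta G_\kappa|\lesssim t\fb\,(\kappa\vartheta)^{1+\delta}.
\]
When $\partial_u$ falls on the argument $u'$, we integrate by parts in $z_2$, at the cost of a factor $(\kappa u)^{-1}$. In the first integral, $\partial_u$ produces $u^{-1}$ times a kernel of mean zero, and we use \eqref{t2}. Since $u=t\vartheta^2$, we obtain
\[
|\partial_y(k-\cA k)|\lesssim t\fb,\qquad |\partial_u(k-\cA k)|\lesssim\fb/\vartheta .
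\]

\textbf{Step 3: the derivative along rays.} In these coordinates $L=\partial_t+(Ly)\partial_y$. By \eqref{ray},
\[
Ly=\frac1R\Big(\bv\cdot e(y)+\frac{ck}{\sqrt{1+k^2}}\Big),\qquad Lk=-(1+k^2)Ly-\frac{\sqrt{1+k^2}}R\,(\partial_yc+n\cdot\partial_y\bv).
\]
Thus $|Ly|+|Lk|\lesssim\fb$, and \eqref{t2} gives $\osc Ly\lesssim\fb\vartheta\kappa^{\frac12}$. The commutator $[L,\cA_\kappa]k$ is the integral of the kernel against
\[
\big(Ly(y,u)-Ly(y',u')+\kappa z_1\partial_t\vartheta\big)\,\partial_yk(y',u')=O\big(\vartheta\kappa^{\frac12}(\fb+t\fb^2)\big).
\]
In $\cA_\kappa Lk$, the term $(1+k^2)Ly$ obeys the same bound, because the kernel has mean zero. By \eqref{t2}, so does the error made in freezing the coefficients of $\partial_yc$ and $\partial_y\bv$. What remains is $O(\vartheta\kappa^\delta b)$, by \eqref{t1} and $\|\partial_u(c,\bv)\|_{C^\delta_y}\lesssim b$. Hence $|L\cA k|\lesssim\vartheta(\fb+t\fb^2)$.

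\textbf{Step 4: conclusion.} Where $\chi\ne1$ we have $\vartheta\approx1$, so the cutoff does not affect these bounds. Thus
\[
|\psi|\lesssim\fa\vartheta,\qquad |L\psi|\lesssim\vartheta(\fb+t\fb^2),\qquad \nabla\tilde\alpha=\frac{1+O(t\fb)}R\,e(y)+O(\fb/\vartheta)\,n .
\]
Since $\tilde e\cdot n=\sin\psi$ and $\tilde\alpha-y=O(\fa)$, the middle estimate in \eqref{t0} follows. Finally, \eqref{ray} gives
\[
\Theta=(\tilde L-L)\tilde\alpha-L\psi+O(b|\psi|),\qquad |(\tilde L-L)\tilde\alpha|\lesssim|\psi||\partial_{\tilde e}\tilde\alpha|+\psi^2|\partial_{\tilde n}\tilde\alpha|\lesssim\fb\vartheta .\qedhere
\]
\end{proof}

\subsection{The energy estimate}
Put $\eta=\delta/7$. For functions on the section of the cone at time $t$, define
\begin{gather*}
\|f\|_{Y(t)}^2=\sup_{y_0,\ 0<\theta\le\pi}\ \frac1\theta\int_{|y-y_0|\le\theta,\ u\le t\theta^2}u^{1-\eta}|f|^2\,dx,\\
|w|_*=|\partial w|+u^{-1}|w|+\vartheta^{-1}\big(|Lw|+|\partial_ew|\big).
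\end{gather*}
We call the sets of integration \emph{boxes} of aperture $\theta$.

\begin{proposition}\label{west}
Let $G$ be supported in $\{u\ge u_1\}$, where $u_1>0$, and let $\|G(t)\|_{Y(t)}\le B(t)$. There is a function $w$, supported in $\{u\ge u_1\}$, such that $\square w=G+\frac34t^{-2}w$ and
\[
\big\||w|_*\big\|_{Y(t)}\lesssim t^{\frac14}[B],\qquad [B]:=\|t^{-\frac14}B\|_{L^1}+\|t^{\frac14}B\|_{L^2}.
\]
\end{proposition}
\begin{proof}
Let $\sw$ solve $\square\sw-t^{-1}\bT\sw=t^{\frac12}G$ and vanish for $t<u_1$, and put $w=t^{-\frac12}\sw$. Then $w$ satisfies the equation, and finite speed of propagation gives the support property. In the energy inequality below we may assume, by approximation, that $G$ is smooth.

\textbf{Step 1: the current.} Let $\mathsf N=c\,\partial_{\tilde n}$ and $\mathsf E=c\,\partial_{\tilde e}$. Denote $\tilde L\sw,\mathsf N\sw,\mathsf E\sw$ by $\sw_L,\sw_N,\sw_E$, and put
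\[
\cL=\tfrac12\big((\bT\sw)^2-c^2|\nabla\sw|^2\big)=\tfrac12(\sw_L^2-2\sw_L\sw_N-\sw_E^2).
\]
To a vector field $V$ we associate the vector field $J_V=V\sw\,(\bT\sw\,\bT-c^2\nabla\sw\cdot\nabla)-\cL V$. Its space-time divergence is
\begin{gather*}
\Dv J_V=\big(\square\sw+O(b|\partial\sw|)\big)V\sw+\cQ_V,\\
\cQ_V=\bT\sw\,[\bT,V]\sw-\sw_N[\mathsf N,V]\sw-\sw_E[\mathsf E,V]\sw-\cL\Dv V,
\end{gather*}
and $\cQ_{fV}=f\cQ_V+J_Vf$. We use the multiplier $X=u\bT+\ell\tilde L$, which equals $t\partial_t+x\cdot\nabla$ in the flat case. Its energy density is
\[
J_Xt\approx\se:=u|\partial\sw|^2+t(\sw_L^2+\sw_E^2),
\]
and
\begin{gather*}
t\Dv(t^{-1}J_X)=\big(t^{\frac12}G+O(b|\partial\sw|)\big)X\sw+\cQ,\\
\cQ=u\cQ_\bT+\ell\cQ_{\tilde L}+J_{\tilde L}t-J_{\mathsf N}u+\cL .
\end{gather*}

We have $\cQ_\bT=O(b|\partial\sw|^2)$ and $\Dv\tilde L=c\,\partial_{\tilde e}\tilde\alpha+O(b)$. The commutators are
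\[
[\bT,\tilde L]=-[\mathsf N,\tilde L]=(\bT\tilde\alpha)\mathsf E+O(b)\nabla,\qquad [\mathsf E,\tilde L]=\Theta\,\mathsf N+\big(c\,\partial_{\tilde e}\tilde\alpha+O(b)\big)\mathsf E .
\]
Using also $n=\tilde n\cos\psi+\tilde e\sin\psi$, we find
\begin{align*}
\cQ_{\tilde L}&=(\bT\tilde\alpha)\sw_L\sw_E-\Theta\,\sw_E\sw_N-c\,\partial_{\tilde e}\tilde\alpha\,(\sw_E^2+\cL)+O(b)(|\sw_L||\partial\sw|+\sw_E^2),\\
J_{\tilde L}t&=\tfrac12(\sw_L^2+\sw_E^2),\\
J_{\mathsf N}u&=\tfrac\sm2(\sw_L^2-\sw_E^2)+O\big(|\psi||\sw_E||\partial\sw|+\psi^2|\partial\sw|^2\big).
\end{align*}
Both $c\ell\,\partial_{\tilde e}\tilde\alpha$ and $\sm$ are $1+O(t\fb)$. The principal terms of $\cQ$ therefore cancel:
\[
-(\sw_E^2+\cL)+\tfrac12(\sw_L^2+\sw_E^2)-\tfrac12(\sw_L^2-\sw_E^2)+\cL=0 .
\]
For the other terms we use \eqref{t0}, together with $\bT\tilde\alpha=\Theta-c\,\partial_{\tilde n}\tilde\alpha+O(b)$ and $\vartheta|\partial\sw|\le(\se/t)^{\frac12}$. The result is
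\begin{equation}\label{Q}
|\cQ|+b|\partial\sw||X\sw|\lesssim(\fb+t\fb^2)\,\se+t^{\frac12}\fb\,\vartheta^{-1}|\sw_L|\,\se^{\frac12}.
\end{equation}

\textbf{Step 2: the weights.} A direct computation gives
\[
J_\bT u=\tfrac\sm2\big((L\sw)^2+(c\,\partial_e\sw)^2\big),\qquad J_{\tilde L}u=\sm\big(\sw_L\cos\tfrac\psi2+\sw_E\sin\tfrac\psi2\big)^2 .
\]
As $|\psi|\lesssim\fa\vartheta$, it follows that
\begin{equation}\label{ghost}
\vartheta^{-2}\sw_L^2\lesssim u^{-1}J_Xu+\fb\,\se .
\end{equation}
The same formulas show that $J_Xf\ge0$ whenever $\bT f=c|\nabla f|$. By Lemma \ref{supp}(a) this applies to $f=r_O(\omega)-r(\omega)$. So energy can only leave the domain $D=\{f\le\varsigma^2\}$, for any $\omega$ and $\varsigma>0$. Let $D_t$ be its section inside the cone, and put
\[
\mathcal E(t)=\frac1t\int_{D_t}u^{-\eta}J_Xt\,dx,\qquad g(t)^2=\int_{D_t}u^{1-\eta}G^2\,dx .
\]
Integrate $\Dv(u^{-\eta}t^{-1}J_X)$ over $D$. Differentiating the weight produces the term $-\eta\,t^{-1}u^{-1-\eta}J_Xu$. By \eqref{ghost} and Young's inequality, this absorbs the factor $\vartheta^{-1}|\sw_L|$ in \eqref{Q} and in
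\[
t^{\frac12}|G||X\sw|\lesssim(tu)^{\frac12}|G|\,\se^{\frac12}+tu^{\frac12}|G|\,\vartheta^{-1}|\sw_L| .
\]
We obtain $\mathcal E'\lesssim(\fb+t\fb^2)\mathcal E+g\,\mathcal E^{\frac12}+tg^2$.

By Lemma \ref{supp}(e), $D_t$ lies in a box of aperture $O(\varsigma t^{-\frac12})$. Hence $g\lesssim\varsigma^{\frac12}t^{-\frac14}B$, and Gronwall's inequality gives $\mathcal E\lesssim\varsigma[B]^2$. Conversely, every box of aperture $\theta$ lies in some $D_t$ with $\varsigma\approx\theta t^{\frac12}$. So the integral of $t^{-1}u^{-\eta}\se$ over the box is $O(\theta t^{\frac12}[B]^2)$.

Finally, $u|w|_*^2\lesssim t^{-1}(\se+\sw^2/u)$. Since $dx\approx\ell\,dy\,du$ and $\ell$ decreases in $u$, Hardy's inequality in $u$ bounds the integral of $u^{-1-\eta}\sw^2$ over the box by a constant times that of $u^{1-\eta}|\nabla\sw|^2$.
\end{proof}

\section{A maximal estimate for the initial data}\label{max}
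We use the original coordinates. Let $\theta\le\theta_0$ be dyadic, where $\theta_0$ is a small constant, and fix a maximal $\theta$-separated set of labels. A \emph{plank} is a set
\[
\Pi=\big\{P\in[-1,0]\times\R^2:\ i\le\theta^{-2}r_P(\omega)<i+1,\ \ i'\le\theta^{-1}r'_P(\omega)<i'+1\big\},
\]
where $\omega$ is one of these labels and $i,i'\in\mathbb Z$. Each event lies in exactly one plank with a given label.

\subsection{Counting tangencies}
We use the following result.

\begin{theorem}[{Marcus--Tardos \cite[Lemma 10]{MT}}]\label{MT}
Consider $\mathsf n\ge2$ Jordan curves in the plane, any two of which meet at most twice and cross wherever they meet. A lens is a closed curve made of two arcs that lie on two different curves and have the same endpoints. A family of lenses in which no two share a nontrivial arc has $O(\mathsf n^{\frac32}\log\mathsf n)$ members.
\end{theorem}

\begin{proposition}\label{count}
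Let $S$ be a unit square, and let $\mathcal X\subset[-1,-\frac12]\times S$ be a set of events whose times are $C_1\theta^2$-separated, with $C_1$ a large constant. If $m_\Pi=\#(\mathcal X\cap\Pi)$, then
\[
\sum_\Pi m_\Pi^{\frac32}\lesssim|\log\theta|^5\,\theta^{-1}\,\#\mathcal X .
\]
\end{proposition}
\begin{proof}
Normalize at a point of $\mathcal X$. After splitting $\mathcal X$ into boundedly many parts, we may assume that its spatial diameter is at most $\frac15$. Now $\partial_tr=-1+O(\epsilon)$.

\textbf{Step 1: two events.} Let $P=(t,x)$ and $P'=(t',x')$, with $t<t'\le-\frac25$ and $0<D=|x-x'|\le\frac15$. On the set $\mathcal J=\{\omega:r_{(t,x')}(\omega)\ge r_P(\omega)\}$, define $\tau(\omega)\ge t$ by $r_{(\tau,x')}(\omega)=r_P(\omega)$. By Lemma \ref{supp}(a), $\tau=t+(x'-x)\cdot n(\omega)+O(\epsilon D)$. Implicit differentiation and Lemma \ref{supp}(c) give
\begin{equation}\label{tau0}
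|\partial_\omega\tau|\approx|r'_P(\omega)-r'_{(\tau,x')}(\omega)|\approx|x'-\gamma_{P,\omega}(\tau)| .
\end{equation}
So $\omega_0$ is a critical point exactly when $(\tau(\omega_0),x')$ lies on $\gamma_{P,\omega_0}$. By Lemma \ref{supp}(b), such a point is a strict global maximum of $\tau$. Hence there is exactly one critical point $\omega_0$. With $t''=\tau(\omega_0)$, we claim that on $\mathcal J$
\begin{equation}\label{tau}
t''-\tau(\omega)\approx D|\omega-\omega_0|^2,\qquad |\partial_\omega\tau|\approx D|\omega-\omega_0| .
\end{equation}
The first relation is Lemma \ref{supp}(b). For the second, Lemma \ref{cone} gives $|x'-\gamma_{P,\omega}(t'')|\approx D|\omega-\omega_0|$, and replacing $t''$ by $\tau$ changes this distance by $O(D|\omega-\omega_0|^2)$. This proves it when $|\omega-\omega_0|$ is less than a small constant. For the remaining $\omega\in\mathcal J$ we have $|\omega-\omega_0|\le\frac\pi2+O(\epsilon)$. The distance in \eqref{tau0} is then $\approx D$, since the rays are within $O(\epsilon D)$ of straight lines.

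As $\tau$ has one critical point, the equation $r_P(\omega)=r_{P'}(\omega)$, that is $\tau(\omega)=t'$, has at most two solutions. They are simple unless $t'=t''$. If $x=x'$ there are none. So, after an arbitrarily small change of the times, the polar graphs of the functions $C+r_P$ satisfy the hypothesis of Theorem \ref{MT}.

Now let $P,P'\in\mathcal X$ share a plank with label $\omega$. The separation of the times forces $D\gtrsim\theta^2$ and $\omega\in\mathcal J$. By Lemma \ref{supp}(d) and \eqref{tau0},
\[
|\tau(\omega)-t'|\lesssim\theta^2,\qquad |\partial_\omega\tau(\omega)|\lesssim\theta .
\]
In particular $t'-t\lesssim D$. We say that the pair has \emph{type} $(d,\zeta)$, where $d$ and $\zeta$ are dyadic, if $d\approx D$ and $d\zeta^2\approx\theta^2+|t''-t'|$. There are $O(|\log\theta|^2)$ types. We claim that
\begin{equation}\label{common}
\text{the pair shares $O\big(\theta/(d\zeta)\big)$ planks, all with $|\omega-\omega_0|\lesssim\zeta$.}
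\end{equation}
The bound on $\omega$ follows from \eqref{tau}. If $|t''-t'|\lesssim\theta^2$, it leaves $O(\zeta/\theta)=O(\theta/(d\zeta))$ labels. Otherwise $|\omega-\omega_0|\approx\zeta$, so $d\zeta\lesssim\theta$, and $\omega$ lies in one of two intervals of length $O(\theta^2/(d\zeta))$. This proves \eqref{common}.

\textbf{Step 2: lenses.} Fix a type. Divide the circle into arcs of length $\approx\zeta$, and assign each pair to the arc that contains its $\omega_0$. Let $\mathcal G$ be a set of pairs of this type such that, for each arc, each event belongs to at most $M$ pairs assigned to that arc. We claim that
\begin{equation}\label{graph}
\#\mathcal G\lesssim|\log\theta|\,(Md)^{\frac12}\theta^{-1}\,\#\mathcal X .
\end{equation}
Cover the time interval by boundedly overlapping windows of length $Cd$, so that each pair lies in a window. A window contains $\mathsf n\lesssim d\theta^{-2}$ events. It is enough to show that it contains $O(M^{\frac12}\mathsf n^{\frac32}|\log\theta|)$ pairs of $\mathcal G$. We may assume $1\le M\le\mathsf n$. We may also assume that $\zeta$ is small, since otherwise there are only $O(M\mathsf n)$ pairs.

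Independently, colour each event red with probability $\frac1{4M}$, colour it blue with probability $\frac1{4M}$, and otherwise discard it. Call a pair \emph{good} if its earlier event is red, its later event is blue, and all their other partners for the same arc are discarded. Each pair is good with probability $\gtrsim M^{-2}$.

Delay every red event $P$ by the time $C_2d\zeta^2$, with $C_2$ large, and call the result $P^+$. By Lemma \ref{supp}(a) and (b), for a good pair we have
\[
r_{P^+}(\omega)-r_{P'}(\omega)=A_1(\omega)\,d|\omega-\omega_0|^2-A_2(\omega)\,d\zeta^2,\qquad A_1\approx1,\quad A_2\approx C_2 .
\]
So the two curves form a lens over an arc within $O(\zeta)$ of $\omega_0$. An event is in at most one good pair for each arc. Hence each of these lenses overlaps only $O(1)$ others, and a fixed proportion of them are pairwise non-overlapping. Apply Theorem \ref{MT} to the coloured events and take expectations. The number of pairs is then $O\big(M^2(\mathsf n/M)^{\frac32}|\log\theta|\big)$, which proves \eqref{graph}.

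\textbf{Step 3: conclusion.} The planks with $m_\Pi=1$ contribute $O(\theta^{-1}\#\mathcal X)$. For dyadic $m\ge2$, let $\mathcal B$ be the set of planks with $m\le m_\Pi<2m$. Count the pairs in each plank of $\mathcal B$. By pigeonholing, there are a type $(d,\zeta)$, a number $k\geq1$, and a set $\mathcal G$ of pairs of this type, each sharing between $k$ and $2k$ planks of $\mathcal B$, such that
\[
m^2\#\mathcal B\lesssim|\log\theta|^3\,k\,\#\mathcal G .
\]
An event lies in $O(\zeta/\theta)$ planks with label within $O(\zeta)$ of a given arc. So \eqref{graph} applies with $M\approx m\zeta/(k\theta)$. By \eqref{common}, $kd\zeta\lesssim\theta$. Thus $m^2\#\mathcal B\lesssim|\log\theta|^4m^{\frac12}\theta^{-1}\#\mathcal X$, and we sum over $m$.
\end{proof}

\subsection{Orthogonality on the initial slice}
Split the labels into $100$ equal arcs. For each arc, use Cartesian coordinates whose $x_2$ axis points to its midpoint. For a plank $\Pi$, the level curve $\{r(\omega)=i\theta^2\}$ at time $0$ is then a graph $x_2=\phi_\Pi(x_1)$ of small slope. Let $x_\Pi$ be the abscissa of its point with $r'(\omega)=i'\theta$. For a large constant $C_3$, put
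\[
R_\Pi=\{|x_1-x_\Pi|\le C_3\theta,\ |x_2-\phi_\Pi(x_1)|\le C_3\theta^2\},\qquad Z_\Pi=\partial_1+\phi'_\Pi\partial_2 .
\]
By Lemma \ref{supp}, $R_\Pi$ is comparable to the set $\{|r-i\theta^2|\lesssim\theta^2,\ |r'-i'\theta|\lesssim\theta\}$. In particular, the sets $R_\Pi$ with a given label have bounded overlap.

An \emph{atom} for $\Pi$ is a function $a$ supported in $R_\Pi$ with $\|\partial_2a\|_{L^2}+\theta^{-1}\|Z_\Pi a\|_{L^2}\le1$. Define
\[
A_\Pi f=\sup_{a\ \mathrm{atom}}\Big|\int f\,\partial_2a\,dx\Big|,\qquad \mathcal M_\theta f(t)=\theta^{-\frac12}\sup_x\sum_{\Pi\ni(t,x)}A_\Pi f .
\]
The data need not be Lipschitz, so the curvature of the graphs may be unbounded. The next lemma shows that nearby graphs nevertheless bend together.

\begin{lemma}\label{slice}
$(\mathrm a)$ The functions $\phi_\Pi'$ and $c(0,x_1,\phi_\Pi(x_1))$ are bounded in $H^1$ on unit intervals.

$(\mathrm b)$ If $|x_2-\phi_\Pi(x_1)|\lesssim\theta^2$, then the level curve of $r(\omega)$ through $x$ has slope $\phi'_\Pi(x_1)+O(\theta)$.

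$(\mathrm c)$ We have $\|A_\Pi f\|_{\ell^2}\lesssim|\log\theta|\,\|f\|_{L^2}$ and $\|A_\Pi f\|_{\ell^3}\lesssim|\log\theta|\,\theta^{\frac12}\|f\|_{L^3}$.
\end{lemma}
\begin{proof}
Apply Bernstein's inequality in $x_2$ to \eqref{H2}. It shows that, on unit intervals in $x_1$, $\nabla\bU(0)$ is bounded in $L^2_{x_1}L^\infty_{x_2}$ and in $L^p_{x_1}C^{1/(2p)}_{x_2}$. Also $\bU(0)$ is bounded in $C^{\frac12}$. By Lemma \ref{supp}(c), every level curve with label in the given arc satisfies $\phi''=F(\bU,\phi')\nabla\bU+O(1)$, with one smooth function $F$. This gives (a).

Let two such curves be within $O(\theta^2)$ of each other over an interval $J$ with $|J|\lesssim\theta$. Integrating the difference of their equations, we obtain
\begin{equation}\label{osc}
\begin{split}
\osc_J(\phi_1'-\phi_2')&\lesssim|J|+\theta^{\frac1p}|J|^{1-\frac1p}+|J|^{\frac12}\big(\theta+\sup_J|\phi_1'-\phi_2'|\big)\\
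&\lesssim\theta+|J|^{\frac12}\sup_J|\phi_1'-\phi_2'| .
\end{split}
\end{equation}
The two curves in (b) are within $O(\theta^2)$ everywhere, by Lemma \ref{supp}(a). On an interval of length $\theta$ their slopes differ by $O(\theta)$ at some point, and hence at every point by \eqref{osc}. This is (b).

Let $a,a'$ be atoms for planks whose labels lie in the same arc, and let $\varsigma=|\omega-\omega'|$. Put $H_a=|\partial_2a|+\theta^{-1}|Z_\Pi a|$. We claim that
\begin{equation}\label{orth}
\Big|\int\partial_2a\,\partial_2a'\Big|\lesssim\frac\theta{\theta+\varsigma}\int H_aH_{a'} .
\end{equation}
We may assume $\varsigma\gg\theta$. Let $J=\{|\phi_\Pi-\phi_{\Pi'}|\le2C_3\theta^2\}$. By (b) and \eqref{ang}, on $J$ the function $\phi'_{\Pi'}-\phi'_\Pi$ has a fixed sign and size $\approx\varsigma$. So $J$ is an interval of length $O(\theta^2/\varsigma)$. By \eqref{osc}, $\phi'_{\Pi'}-\phi'_\Pi$ is constant on $J$ up to $O(\theta)$. The Jacobian of $(a,a')$ has integral zero, which means that
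\[
\int(\phi'_{\Pi'}-\phi'_\Pi)\,\partial_2a\,\partial_2a'=\int\big(\partial_2a\,Z_{\Pi'}a'-Z_\Pi a\,\partial_2a'\big).
\]
This proves \eqref{orth}.

A point lies in $O(1)$ sets $R_\Pi$ for each label. Schur's test, applied at each point, therefore gives $\|\sum c_\Pi\partial_2a_\Pi\|_{L^2}^2\lesssim|\log\theta|\sum c_\Pi^2$. By duality we get the first bound in (c). The second follows by interpolation with $A_\Pi f\lesssim\theta^{\frac32}\|f\|_{L^\infty}$.
\end{proof}

\begin{proposition}\label{maxi}
If $\Lambda\gtrsim\theta^{-2}$ and $f$ has frequencies $|\xi|\lesssim\Lambda$, then
\[
\|\mathcal M_\theta f\|_{L^q(-1,-\frac12)}\lesssim\Lambda^{s_p-\frac32+\eta}\|f\|_{L^p}.
\]
\end{proposition}
\begin{proof}
For numbers $A_\Pi\ge0$ and a unit square $S$, let $F(t)=\sup_{x\in S}\sum_{\Pi\ni(t,x)}A_\Pi$. Take a maximal $C_1\theta^2$-separated set of $\mathsf n$ times at which $F>\beta$, and choose corresponding events. Then $|\{F>\beta\}|\lesssim\mathsf n\theta^2$ and $\beta\mathsf n\le\sum A_\Pi m_\Pi$. Proposition \ref{count}, H\"older's inequality and $m_\Pi\le\mathsf n$ give
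\[
\beta\,(\mathsf n\theta^2)^{\frac13}\lesssim|\log\theta|^4\|A\|_{\ell^3},\qquad \beta\,(\mathsf n\theta^2)^{\frac14}\lesssim|\log\theta|^4\|A\|_{\ell^2}.
\]
Since also $F\lesssim\theta^{-1}\|A\|_{\ell^\infty}$, these weak bounds imply the strong bounds $\ell^3\to L^3$ and $\ell^2\to L^4$, with one more logarithm. Each plank lies over $O(1)$ squares of a unit grid, so the same bounds hold with the supremum taken over $\R^2$. Lemma \ref{slice}(c) now gives
\[
\|\mathcal M_\theta f\|_{L^3}\lesssim|\log\theta|^6\|f\|_{L^3},\qquad \|\mathcal M_\theta f\|_{L^4}\lesssim|\log\theta|^6\theta^{-\frac12}\|f\|_{L^2}.
\]
These are the cases $p=3$ and $p=2$.

For $p=1$, use the variables $\theta^{-1}(x_1-x_\Pi)$ and $\theta^{-2}(x_2-\phi_\Pi)$. In them an atom has bounded support and $H^1$ norm $O(\theta^{\frac12})$. Hence $\|a\|_{L^m}\lesssim_m\theta^{\frac12+\frac3m}$ for $m<\infty$. For $\Pi\ni P$, the set $R_\Pi$ lies within $O(\theta)$ of $\gamma_{P,\omega}(0)$. By Lemma \ref{cone}, these $O(\theta^{-1})$ sets have bounded overlap. Integrating by parts, we get
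\[
\mathcal M_\theta f\lesssim_m\|\nabla f\|_{L^{m'}}\lesssim\Lambda^{1+\frac2m}\|f\|_{L^1}.
\]
The other values of $p$ follow by interpolation, applied to the linearizations of the operator $f\mapsto\mathcal M_\theta P_{\le C\Lambda}f$.
\end{proof}

\begin{lemma}\label{pair}
Let $O$ be as in Section \ref{wei}. Let $w$ be supported in $\{u\ge u_0\}$, with $u_0>0$ small, and suppose that $\||w|_*\|_{Y(t_*)}\le1$. Then, for $f=(f_0,\bff)$,
\[
|I_{t_*}(f,w)|\lesssim\sum_{u_0^{1/2}\lesssim\theta\le\theta_0}\big(\|f\|_{L^2}+\mathcal M_\theta f(t_O)\big),
\]
where $\mathcal M_\theta$ acts on each component.
\end{lemma}
\begin{proof}
We have $I_{t_*}=\int f_0\,Lw-\int c\,(f_0n+\bff)\cdot\nabla w$ and $\|Lw\|_{L^2}\lesssim1$. In the second integral we decompose $w$ by a partition of unity in $(y,u)$. The part with $u\gtrsim\theta_0^2$ is bounded in $H^1$. The other pieces $w_\Pi$ are indexed by $\theta$ and by the planks $\Pi\ni O$. They are supported where $u\approx\theta^2$ and $|y-y_\omega(t_*)|\lesssim\theta$. Since $\partial_eu=0$, the hypothesis gives
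\[
\|\nabla w_\Pi\|_{L^2}+\theta^{-1}\|\partial_ew_\Pi\|_{L^2}\lesssim\theta^{-\frac12}.
\]

Let $P$ be in the support of $w_\Pi$. By Lemma \ref{supp}(e), $|r_O-r_P|\lesssim\theta^2$ on $[\omega-\theta,\omega+\theta]$. By Lemma \ref{supp}(d), $|r_O'(\omega)-r_P'(\omega)|\lesssim\theta$. Thus $P\in R_\Pi$. By Lemma \ref{supp}(b), the ray from $(u,0)$ to $P$ has label $\omega+O(\theta)$. So \eqref{ang} and Lemma \ref{slice}(b) show that $n$ is within $O(\theta)$ of the normal to the graph of $\phi_\Pi$. Hence $\theta^{\frac12}w_\Pi$ is a bounded multiple of an atom, and
\[
c\,(f_0n+\bff)\cdot\nabla w_\Pi=f\cdot g(x_1)\,\partial_2w_\Pi+O\big(|f|\,(\theta|\nabla w_\Pi|+|Z_\Pi w_\Pi|)\big),
\]
where $g$ is bounded in $H^1$ by Lemma \ref{slice}(a). For each $\theta$, the error terms contribute $O(\|f\|_{L^2})$ in total. Finally, multiplication by $g$ maps atoms to bounded multiples of atoms, because
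\[
\|g'a\|_{L^2}\lesssim\|a\|_{L^\infty_{x_1}L^2_{x_2}}\lesssim\theta^{\frac12}\|Z_\Pi a\|_{L^2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{unit}}\label{end}
Fix $N>1+3/\eta$. By Bernstein's inequality we may assume that $\lambda$ is large in terms of $\epsilon$. Put
\[
\mu_0=\lambda^{1-\eta},\qquad u_0=\lambda^{-1+2\eta},\qquad \gamma_\mu=\min\big\{(\mu/\lambda)^{N-1},(\mu/\lambda)^{\frac12}\big\}.
\]
Let $\mathcal I_\mu(t_O)$ be the right side of Lemma \ref{pair} for $f=Q\bU(0)$, summed over the two operators $Q$ of Lemma \ref{comm}. By Proposition \ref{maxi} and \eqref{H2},
\[
\|\mathcal I_\mu\|_{L^q}\lesssim\cD\log\lambda\,\big(\mu^{-s_1}+(\lambda+\mu)^{s_p-\frac32+\eta}\mu^{-s}\big).
\]
In view of \eqref{par}, the function $\mathcal I=\cD\lambda^{-2}+\sum_{\mu\ge\mu_0}\gamma_\mu\mathcal I_\mu$ satisfies
\begin{equation}\label{I}
\|\mathcal I\|_{L^q(-1,-\frac12)}\lesssim\cD\lambda^{-\frac32-3\delta+2\eta}.
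\end{equation}
Fix an event $O$ with $t_O\in[-1,-\frac12]$, and use the coordinates of Section \ref{wei}. Frequency projections are always those of the original coordinates.

\textbf{Step 1: an averaged bound near the cone.} For $0\le j\le3\log_2\lambda$, call $G$ \emph{$j$-admissible} if it is supported in $\{u\ge2u_0-4j/\mu_0,\ t\le t_*\}$ and
\[
\|G(t)\|_{Y(t)}\le B(t):=\fb(t)+\mu_0^{-1}t^{-\frac74}\mathbf 1_{t\ge u_0}.
\]
On the support we have $u\ge u_0$. Moreover $[B]\lesssim\epsilon+(\mu_0u_0)^{-1}\lesssim\epsilon$, $\|G\|_{L^1_{t,x}}\lesssim1$ and $\|G\|_{L^1_tL^2}\lesssim\lambda^{\frac12}$. Define
\[
\cN_j(V)=\sup_{G\ j\text{-admissible}}\iint|VG|\,dx\,dt,\qquad \mathcal S_j=\sum_{\mu\ge\mu_0}\gamma_\mu\cN_j(V_\mu).
\]
By \eqref{H2}, $\mathcal S_j\lesssim\cD$. We claim that, for $\mu\ge\mu_0$,
\begin{equation}\label{conv}
\cN_j(\mathcal V_\mu)\lesssim\sum_{\nu\ge\mu_0}\min(1,\nu/\mu)^N\cN_{j+1}(V_\nu)+(\mu_0/\mu)^N\cD .
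\end{equation}
Indeed, $V_\nu\lesssim\nu^{-\frac12}\cD$ pointwise. So the last term accounts for the frequencies $\nu<\mu_0$ and for the parts of the kernels in $|x|>\mu_0^{-1}$. A translation by at most $\mu_0^{-1}\ll u_0$ changes $u$ by at most $4/\mu_0$. It also moves the part of a box where $u\geq u_0$ into a box of comparable aperture. Hence it turns a $j$-admissible function into a bounded multiple of a $(j+1)$-admissible one. This proves \eqref{conv}.

Let $G$ be $j$-admissible, let $w$ be given by Proposition \ref{west}, and let $f=Q\bU$ with $Q$ as in Lemma \ref{comm}. Thus $f_0$ is $h_\mu$ or $\mu^{-1}\dv\bv_\mu$. Since $f_0$ has frequency $\mu$,
\[
\Big|\int f_0w\,dx\Big|\lesssim\mu^{-1}\int(\Phi_\mu*|f_0|)\,|\nabla w|\,dx .
\]
So \eqref{dual} and Lemma \ref{comm} give
\[
\Big|\iint f_0G\Big|\lesssim|I_{t_*}(f,w)|+\iint\mathcal V_\mu\,(b+\mu_0^{-1}t^{-2})\,|\partial w| .
\]
We have $\||w|_*\|_{Y(t)}\lesssim\epsilon t^{\frac14}$. Therefore $(b+\mu_0^{-1}t^{-2})|\partial w|$ is $O(\epsilon)$ times a $j$-admissible function, and Lemma \ref{pair} applies to the first term. The sign of $G$ is at our disposal. We estimate the part $\mu^{-1}|\curl\bv_\mu|$ of $V_\mu$ directly by \eqref{H2}, and we conclude that
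\[
\cN_j(V_\mu)\lesssim\mathcal I_\mu+\epsilon\,\cN_j(\mathcal V_\mu)+\lambda^{\frac12}\mu^{-\frac52}\cD .
\]
Now use \eqref{conv}, together with
\[
\sum_\mu\gamma_\mu\min(1,\nu/\mu)^N\lesssim\gamma_\nu,\qquad \sum_{\mu\ge\mu_0}\gamma_\mu(\mu_0/\mu)^N\lesssim\lambda^{-3}.
\]
For small $\epsilon$ we obtain $\mathcal S_j\le C\mathcal I+\frac12\mathcal S_{j+1}$. After $2\log_2\lambda$ iterations this gives $\mathcal S_1\lesssim\mathcal I$. By \eqref{conv},
\begin{equation}\label{avg}
\cN_0(\mathcal V_\lambda)\lesssim\mathcal I(t_O).
\end{equation}

\textbf{Step 2: an approximate fundamental solution.} Let $K_\lambda$ be the kernel of $\tilde P_\lambda$. Let $W(t,r)$ be the radial solution of the flat wave equation with data $(0,K_\lambda)$. For any $N'$, put $A=\lambda(1+\lambda t)^{-\frac12}(1+\lambda|t-r|)^{-N'}$. The asymptotic expansion of the Bessel function $J_0$ gives the standard bounds
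\[
|W|+\frac{|\partial W|}\lambda\lesssim A,\qquad |(\partial_t+\partial_r)W|+\frac{|(\partial_t+\partial_r)W_r|}\lambda+\frac{|W_r|}{\lambda r}\lesssim\frac{\lambda A}{1+\lambda t}.
\]
Let $t_1=3u_0$. For $t\ge t_1$ put $F(t,u)=W(t-t_1,t-u)$, and evaluate $A$ at the same arguments. Then $F_{tt}+2F_{tu}+F_u/\ell=0$. By Lemmas \ref{jac} and \ref{cone},
\[
\square u=c\,\sm\,\partial_e\alpha+O(b)=\ell^{-1}\big(1+O(t\fb)\big).
\]
Since $(\bT u)^2=c^2|\nabla u|^2$, it follows that
\[
\square F=2(\sm-1)F_{tu}+(\ell\,\square u-1)F_u/\ell=O(\lambda^{1+2\eta}\fb A).
\]
Let $w=\chi_1(u/u_0)F$, where $\chi_1$ is smooth, vanishes on $(-\infty,2]$ and equals $1$ on $[\frac52,\infty)$. Where the cutoff varies, $A$ is smaller than any power of $\lambda^{-1}$ if $N'$ is large. Also $LF=F_t$, $\partial_eF=0$, and $\|\lambda A\|_{Y(t)}^2\lesssim u_0^{2-\eta}\lambda^3\le\lambda^{1+5\eta}$. Hence, for $t_1\le t\le t_*$,
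\begin{equation}\label{app}
\big\||w|_*\big\|_{Y(t)}+\fb(t)^{-1}\|\square w\|_{Y(t)}\lesssim\lambda^{\frac12+5\eta}.
\end{equation}

\textbf{Step 3: the pointwise bound.} Let $f=Q\bU$ with $\mu=\lambda$. At time $t_1$ we have $w=0$ and $\bT w=\chi_1K_\lambda(\ell)$, where $\ell=(1+O(\epsilon))|x|$. Therefore
\[
I_{t_1}(f,w)=f_0(t_1,0)+O\big(\epsilon\|f_0(t_1)\|_{L^\infty}\big).
\]
Integrate \eqref{dual} from $t_1$ to $t_*$. By \eqref{app}, the function $|\square w|+b|\partial w|$ is $O(\lambda^{\frac12+5\eta})$ times a $0$-admissible function. So Lemmas \ref{comm} and \ref{pair} and \eqref{avg} give
\[
|f_0(t_1,0)|\lesssim\epsilon\|f_0(t_1)\|_{L^\infty}+\lambda^{\frac12+5\eta}\,\mathcal I(t_O).
\]
In the original coordinates the point $(t_1,0)$ is $(t_O+t_1,x_O+t_1\bv(O))$. The map $x_O\mapsto x_O+t_1\bv(O)$ is a bounded continuous perturbation of the identity, so it is onto. We take the supremum over $x_O$ and absorb the first term. This bounds $h_\lambda$ and $\lambda^{-1}\dv\bv_\lambda$. By \eqref{H2}, $\lambda^{-1}|\curl\bv_\lambda|\lesssim\lambda^{-\frac32}\cD$. Hence
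\[
\|\bU_\lambda(t_O+3u_0)\|_{L^\infty}\lesssim\lambda^{\frac12+5\eta}\,\mathcal I(t_O).
\]
By \eqref{I}, the $L^q$ norm of the right side is $O(\cD\lambda^{-1-3\delta+7\eta})=O(\cD\lambda^{-1-2\delta})$. On the remaining interval $[-1,-1+3u_0]$, Bernstein's inequality gives the bound $\cD\lambda^{1-s_1}u_0^{1/q}\le\cD\lambda^{-1-2\delta}$. This proves Proposition \ref{unit}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}\label{ill}
We may assume that $c=1$ at $h=0$. The hypothesis on the pressure then says that $1+c'(0)\ne0$.

\subsection{The case $s<1+\frac3{2p}$}
We localize a plane wave, following the idea of Lindblad \cite{L}. Let $H\in C_c^\infty(-1,1)$ and let $\varepsilon$ be small. The system \eqref{sym} has the solution $\bar\bU=(\bar h,0,\bar h)$, where
\[
\partial_t\bar h+(\bar h+c(\bar h))\,\partial_2\bar h=0,\qquad \bar h(0)=\varepsilon H'(x_2/\varepsilon).
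\]
Choose $H$ with $\min\,(1+c'(0))H''<-2/T$. Then $\partial_2\bar h$ blows up at a time $T_\varepsilon<T$, at a point $x_*=(0,T_\varepsilon+O(\varepsilon))$. The propagation speed of $\bar\bU$ is at most $1+C\varepsilon$. The base of the truncated cone
\[
\mathcal K=\{0\le t<T_\varepsilon,\ |x-x_*|\le(1+C\varepsilon)(T_\varepsilon-t)+\varepsilon\}
\]
meets the strip $|x_2|\le\varepsilon$ only where $|x_1|\le C'\sqrt\varepsilon$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-C',C']$, and put
\[
h(0)=\varepsilon H'(x_2/\varepsilon)\chi(x_1/\sqrt\varepsilon),\qquad \bv(0)=\nabla\big(\varepsilon^2H(x_2/\varepsilon)\chi(x_1/\sqrt\varepsilon)\big).
\]
These data are irrotational, and their $B^s_{p,\infty}$ norm is $O(\varepsilon^{1+\frac3{2p}-s})$. They agree with $\bar\bU(0)$ on the base of $\mathcal K$. By local uniqueness, $\bU=\bar\bU$ in $\mathcal K$ as long as $\bU$ is smooth. Hence $\bU$ blows up no later than $T_\varepsilon$.

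\subsection{The case $s<\frac32$}
Fix $s'$ with $\max(s,1)<s'<\frac32$, a nonzero $\chi\in C_c^\infty(\frac12,1)$, and a small $\tau\le\min(1,T)$. Take
\[
\bv(0)=0,\qquad h(0)=\lambda^{-s'}\chi(|x|/\tau)\cos(\lambda|x|).
\]
These data tend to $0$ in $B^s_{p,\infty}$ as $\lambda\to\infty$. Suppose that the solution is smooth on $[0,T]$, with $\|\nabla\bv,\nabla\rho\|_{L^q_tL^\infty}\le M$. If $\tau^{1-\frac1q}M\le1$, then on $[0,\tau]$ we have $\|\bU(t)\|_{L^2}\lesssim\tau\lambda^{-s'}$ and
\[
\|(\partial_t+\mathsf D)\bU\|_{L^1_tL^2}\lesssim\tau^{2-\frac1q}M\lambda^{-s'},
\]
with constants independent of $\tau$ and $\lambda$.

By Plancherel's theorem in $t$, every solution of $(\partial_t+\mathsf D)f=0$ satisfies $\|\tilde P_\lambda f_0(\cdot,0)\|_{L^2_t}\lesssim\lambda^{\frac12}\|f(0)\|_{L^2}$. Let $f$ be the solution with data $\bU(0)$. Duhamel's formula gives
\[
\|\tilde P_\lambda(h-f_0)(\cdot,0)\|_{L^1(0,\tau)}\lesssim\tau^{1-\frac1q}M\cdot\tau^{\frac32}\lambda^{\frac12-s'}.
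\]
On the other hand, the asymptotics of $J_0$ give, uniformly on $[0,\tau]$ as $\lambda\to\infty$,
\[
\tilde P_\lambda f_0(t,0)=\lambda^{\frac12-s'}\Big(\sqrt{\pi t/2}\ \chi(t/\tau)\cos\big(\lambda t+\tfrac\pi4\big)+o(1)\Big).
\]
Fix $\tau$ so that $\tau^{1-\frac1q}M$ is small. Then
\[
\tau^{\frac32}\lambda^{\frac12-s'}\lesssim\|\tilde P_\lambda h(\cdot,0)\|_{L^1(0,\tau)}\lesssim\lambda^{-1}M,
\]
which is false for large $\lambda$. \qed

\end{document}
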